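\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}\newcommand{\A}{\mathcal{A}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}

\title{Homotopy exponents of cohomogeneity one manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Moore's conjecture for cohomogeneity one manifolds: every closed, simply connected cohomogeneity one manifold has a homotopy exponent at every prime. In high degrees, the exponent is bounded in terms of the dimension alone. The proof determines the integral homotopy type of the homotopy fiber of the inclusion of a principal orbit. This fiber always comes from an action on a compact symmetric space or from an explicit family of spaces generalizing the Brieskorn varieties.
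\end{abstract}

\maketitle

\section{Introduction}

A closed manifold has cohomogeneity one if a compact Lie group acts smoothly on it with an orbit of codimension one. These manifolds are a basic source of examples in non-negative curvature. Grove and Ziller \cite{GZ} constructed non-negatively curved metrics on them whenever the singular orbits have codimension two, and Goette, Kerin, and Shankar \cite{GKS} realized every exotic $7$-sphere as a free quotient of such a manifold. On the topological side, Grove and Halperin \cite{GH} proved that a closed, simply connected cohomogeneity one manifold is rationally elliptic, that is, only finitely many of its homotopy groups are infinite.

One would like the same control over torsion. A space has a \emph{homotopy exponent} at a prime $p$ if a single power of $p$ annihilates the $p$-primary torsion in all of its homotopy groups. Moore's conjecture (see \cite{Selick}) asserts that three conditions on a simply connected finite complex are equivalent: being rationally elliptic, having an exponent at some prime, and having an exponent at every prime.

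Exponents exist for spheres by James \cite{James} and Toda \cite{Toda}, and for finite $H$-spaces, hence for compact homogeneous spaces, by Long \cite{Long}. The conjecture has also been verified for certain complexes with few cells \cite{NS} and for families of polyhedral products \cite{HST,Eldridge}; for recent work on Poincar\'e duality complexes, see \cite{BCHST}. Loop space decompositions of highly connected manifolds \cite{BW,Basu,HT} apply to some special cohomogeneity one manifolds, under restrictions on the prime or on the torsion. Finally, McGibbon and Wilkerson \cite{MW} showed that a rationally elliptic finite complex has an exponent at all but finitely many primes. To our knowledge, this last result, combined with \cite{GH}, is the best one available for a general cohomogeneity one manifold. In this paper we settle the question at all primes.

\begin{theorem}\label{thm:main}
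Every closed, simply connected cohomogeneity one manifold $M^n$ has a homotopy exponent at every prime. In particular, Moore's conjecture holds for $M$.

More precisely, there is a constant $C$, independent of $n$, $M$, and $p$, such that $p^{Cn^2}$ annihilates $\pi_k(M)\otimes\Z_{(p)}$ for all $k\geq Cn$.
\end{theorem}

There is no curvature hypothesis, and $p$ may be $2$ or any prime at which $H_*(M)$ has torsion. Some restriction on $k$ is needed in the uniform statement. Indeed, for even $m\geq 4$ the Brieskorn varieties $B^{2m-1}_d$ have cohomogeneity one and satisfy $\pi_{m-1}\cong\Z/d\Z$, where $d$ is arbitrary. The theorem passes to free quotients, so it also covers the manifolds of \cite{GKS}.

\begin{corollary}\label{cor:quot}
Let $P$ be a finite product of closed, simply connected manifolds, each homogeneous or of cohomogeneity one. If a compact connected Lie group $U$ acts smoothly and freely on $P$, then $P/U$ has a homotopy exponent at every prime.
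\end{corollary}

Our approach comes from DeVito's classification of cohomogeneity one rational spheres \cite{DeVito}, which builds on \cite{DK,GH}. There, a manifold $M$ with group diagram $H\subseteq K^\pm\subseteq G$ is studied through the homotopy fiber $\F$ of the inclusion $G/H\to M$. A key observation \cite[Lemma 2.10]{DeVito} is that $\F$ does not change when $G$ is replaced by a subgroup containing $K^\pm$.

The rational homotopy type, the fundamental group, and the homology of $\F$ were found in \cite{GH}, but these do not determine its torsion homotopy groups. We therefore push DeVito's observation further. One may discard $G$ altogether, and then modify $H$ and $K^\pm$ in any way which preserves the spheres $K^\pm/H\cong S^{\ell_\pm}$. This is enough to determine $\F$ up to homotopy equivalence.

To state the result, let $\K\in\{\C,\HH\}$ and $d=\dim_\R\K$. Let $g:\R^b\to\K$ be the radial extension of a map $S^{b-1}\to S^{d-1}$, so that $|g(w)|=|w|$. For $m\geq0$, set
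\[
W_g=\{(u,v,w)\in\K^{m+2}\times\K^{m+2}\times\R^b:\ 2u^*v=g(w),\ |u|^2+|v|^2=1\}.
\]
In Appendix \ref{sec:app} we write $W_g$ as the double mapping cylinder of two sphere bundles with common total space $L$ and with fibers of dimensions $d(m+1)-1$ and $b$. It therefore has a fiber of its own, namely the homotopy fiber of $L\to W_g$.

\begin{theorem}\label{thm:fiber}
Let $M$ be a closed, simply connected cohomogeneity one manifold. Then $\F$ is homotopy equivalent to the corresponding fiber for one of the following, with the same unordered pair $\{\ell_-,\ell_+\}$:
\begin{enumerate}
\item a linear action on a sphere,
\item the action of $SO(m+1)$ on $\C P^m$,
\item the action $A\cdot X=AXA^t$ of $SU(3)$ on itself, the action of $Spin(9)$ or $Sp(3)$ on $\mathbb{O}P^2$, the action of $SU(6)\cdot SU(2)$ on $\mathbf{E}_6/\mathbf{F}_4$, or the action of $\mathbf{F}_4$ on $\mathbf{E}_6/(Spin(10)\cdot U(1))$, or
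\item a space $W_g$ with $(\K,b)\in\{(\C,2),(\HH,4),(\HH,5),(\HH,7)\}$.
\end{enumerate}
The model has dimension at most $\max\{32,\,2(\ell_-+\ell_+)+7\}$.
\end{theorem}

In Cases (1)--(3), both the model and its principal orbit are homogeneous, so Long's theorem gives exponents for $\F$. In Case (4), the space $W_g$ is $p$-locally either a sphere or a sphere fibration over a sphere. When $\K=\C$ and $g$ has positive degree, $W_g$ is homeomorphic to a Brieskorn variety. Theorem \ref{thm:fiber} uses the compactness of $G$ in an essential way, and we make no claim about arbitrary double disk bundles.

Here is the plan of the proof. Section \ref{sec:prelim} describes the permitted modifications of a group diagram and collects the model actions. Section \ref{sec:codim2} proves Theorem \ref{thm:fiber} when a singular orbit has codimension two. In Section \ref{sec:high}, where both $\ell_\pm\geq2$, we cut each $K^\pm$ down to a simple group which is still transitive on $S^{\ell_\pm}$. The two isotropy groups then either share a simple factor or commute. The first possibility leads to a short list of models. In the second, each isotropy group acts on the opposite simple group, and an invariant inner product on $\mf g$ limits these actions. Similar analyses of isotropy groups occur in \cite{GWZ,Frank}. Section \ref{sec:exp} deduces Theorem \ref{thm:main}, and Appendix \ref{sec:app} treats the spaces $W_g$.

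\section{Preliminaries}\label{sec:prelim}

\subsection{Cohomogeneity one manifolds}

Let a compact connected Lie group $G$ act with cohomogeneity one on a closed, simply connected manifold $M$. By Mostert's theorem \cite{Mostert} (see also \cite[Section 1]{GWZ}), there are closed subgroups $H\subseteq K^\pm\subseteq G$ such that $M$ is the double mapping cylinder of
\[
G/K^-\longleftarrow G/H\longrightarrow G/K^+.
\]
The slice representation $K^\pm\to O(\ell_\pm+1)$ is transitive on the unit sphere with isotropy group $H$, and $\ell_\pm\geq1$.

\begin{convention}\label{conv}
The symbols $M,G,H,K^\pm,\ell_\pm$ have the meanings above, and $\F$ is the homotopy fiber of $G/H\to M$. Lie algebras are denoted by Fraktur letters, and identity components by a superscript $0$. We fix an $\Ad(G)$-invariant inner product on $\mf g$. We interchange $K^-$ and $K^+$ whenever convenient.
\end{convention}

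\subsection{Groups acting transitively on spheres}

We use the classification of Montgomery, Samelson, and Borel \cite{MS,Borel} in the following form.

\begin{proposition}\label{prop:spheres}
Let $\ell\geq2$, and let $K\subseteq SO(\ell+1)$ be a compact connected group which is transitive on $S^\ell$. Then $K$ has a transitive simple normal subgroup, which is unique unless $K=SO(4)$. If $N$ is the universal cover of this subgroup and $J\subseteq N$ is the isotropy group, then $(N,J)$ appears in Table \ref{table:spheres}.
\end{proposition}

\begin{table}[ht]
\begin{tabular}{c|c|c|c|c}
$N$ & $J$ & $\ell$ & isotropy representation & $Z(N,J)$\\ \hline
$Spin(3)$ & $Spin(2)$ & $2$ & $\C$ & $SO(2)$\\
$Spin(m+1)$, $m\geq4$ & $Spin(m)$ & $m$ & $\R^m$ & $1$\\
$SU(2)=Sp(1)$ & $1$ & $3$ & $\R\oplus\R\oplus\R$ & $SO(3)$\\
$SU(m+1)$, $m\geq2$ & $SU(m)$ & $2m+1$ & $\C^m\oplus\R$ & $U(1)$\\
$Sp(m+1)$, $m\geq1$ & $Sp(m)$ & $4m+3$ & $\HH^m\oplus\R\oplus\R\oplus\R$ & $Sp(1)$\\
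$\mathbf{G}_2$ & $SU(3)$ & $6$ & $\C^3$ & $1$\\
$Spin(7)$ & $\mathbf{G}_2$ & $7$ & $\R^7$ & $1$\\
$Spin(9)$ & $Spin(7)$ & $15$ & $\R^7\oplus\R^8$ & $1$
\end{tabular}
\caption{Simple groups acting transitively on spheres}\label{table:spheres}
\end{table}

Here $Z(N,J)$ is the identity component of the group of automorphisms of $N$ which fix $J$ pointwise. Its Lie algebra is the centralizer of $\mf j$ in $\mf n$, which can be read off from the isotropy representation. We record three facts about the table.

\begin{itemize}
\item[(a)] The group $J$ is a circle in the first row and is simply connected in the others. If it is neither trivial nor a circle, then it is simple or equal to $Spin(4)$.
\item[(b)] In the first row, $Z(N,J)=\Ad(J)=J/\{\pm1\}$. In the fourth and fifth rows, $Z(N,J)$ acts by conjugation with the matrices $\diag(I,z)$. For $(Sp(2),Sp(1))$, its Lie algebra is conjugate in $N$ to $\mf j$.
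\item[(c)] If $J$ is semisimple, every automorphism of $J$ extends to $N$, unless $(N,J)=(Spin(9),Spin(8))$. In that case, the automorphisms which extend form the preimage of a subgroup of order two in $\operatorname{Out}(J)\cong S_3$.
\end{itemize}

For (c), only outer automorphisms need attention. These are induced by complex conjugation for $SU(m)\subseteq SU(m+1)$, by the normalizer for $SU(3)\subseteq\mathbf{G}_2$, and, apart from triality, by $O(2k)\subseteq SO(2k+1)$ for $Spin(2k)$.

When $\ell_\pm\geq2$, Proposition \ref{prop:spheres} provides a simple ideal $\mf n^\pm\subseteq\mf k^\pm$ whose simply connected group $N^\pm$ acts transitively on $K^\pm/H$. We let $H_\pm\subseteq N^\pm$ be the isotropy group and set $Z_\pm=Z(N^\pm,H_\pm)$. Note that $\mf h_\pm=\mf n^\pm\cap\mf h$ is an ideal of $\mf h$.

\subsection{The homotopy fiber}

By a \emph{span} we mean a diagram $X_-\leftarrow L\to X_+$ of connected spaces of CW type in which the homotopy fiber of $L\to X_\pm$ is a sphere $S^{\ell_\pm}$ with $\ell_\pm\geq1$. The \emph{fiber} of the span is the homotopy fiber of the inclusion of $L$ into the double mapping cylinder. It is connected, by van Kampen's theorem.

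A map of spans consists of three maps together with two homotopies making the squares commute. It is \emph{cartesian} if both squares are homotopy pullbacks, that is, if it induces homotopy equivalences on both fiber spheres. Two spans are \emph{$\F$-equivalent} if they are joined by a chain of cartesian maps, in either direction.

\begin{lemma}\label{lem:cube}
$\F$-equivalent spans have homotopy equivalent fibers.
\end{lemma}

\begin{proof}
A cartesian map gives a homotopy commutative cube whose top and bottom faces are the homotopy pushouts defining the double mapping cylinders $X$ and $X'$. The two vertical faces containing $L\to L'$ are homotopy pullbacks. By the cube theorem of Puppe and Mather \cite{Puppe,Mather}, the other two vertical faces are homotopy pullbacks too. Composing two adjacent faces shows that $L\to X$ is the homotopy pullback of $L'\to X'$.
\end{proof}

An \emph{amalgam} is a triple $(K^-,H,K^+)$ of Lie groups, not necessarily compact or connected, together with embeddings of $H$ as a closed subgroup of both $K^\pm$ such that $K^\pm/H$ are spheres of positive dimension. Its span is $BK^-\leftarrow BH\to BK^+$. A \emph{comparison} of amalgams is a triple of homomorphisms, compatible with the embeddings, which induces bijections on both spheres $K^\pm/H$. We apply the term $\F$-equivalent to actions and amalgams by way of their spans.

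\begin{lemma}\label{lem:amalgam}
Amalgams related by a comparison are $\F$-equivalent. A cohomogeneity one action is $\F$-equivalent to its amalgam $(K^-,H,K^+)$.
\end{lemma}

\begin{proof}
The homotopy fiber of $BH\to BK^\pm$ is $K^\pm/H$, so a comparison induces a cartesian map. The classifying maps $G/H\to BH$ and $G/K^\pm\to BK^\pm$ also form a cartesian map.
\end{proof}

We need the rational theory once. The next statement is a special case of \cite[Theorem 2.7 and Proposition 2.8]{DeVito}, which rest on \cite{GH,DK,DGK}.

\begin{proposition}\label{prop:connecting}
If $\ell_-\geq3$ is odd, then $\pi_k(M)\otimes\Q\neq0$ for $k=\ell_-+\ell_++1$ or for $k=2(\ell_-+\ell_+)+1$.
\end{proposition}

\subsection{The model actions}

Table \ref{table:models} lists nine of our models. The group diagrams of the actions on spheres and on $\mathbb{O}P^2$ are classical; see \cite{Straume,Iwata} and the tables in \cite{GWZ}. In Rows 7--9, the group $N^-$ is the first factor of $K^-$, and $N^+=Sp(2)$ acts on $S^4$.

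\begin{table}[ht]
\begin{tabular}{c|c|c|c|c|c|c}
 & $M$ & $G$ & $K^-$ & $H$ & $K^+$ & $(\ell_-,\ell_+)$\\ \hline
1 & $S^{13}$ & $SU(4)$ & $SU(3)$ & $SU(2)$ & $Sp(2)$ & $(5,7)$\\
2 & $S^{14}$ & $Spin(7)$ & $SU(4)$ & $SU(3)$ & $\mathbf{G}_2$ & $(7,6)$\\
3 & $\mathbf{E}_6/\mathbf{F}_4$ & $SU(6)\cdot SU(2)$ & $Sp(3)$ & $Sp(2)$ & $Spin(6)$ & $(11,5)$\\
4 & $S^{31}$ & $Spin(10)$ & $SU(5)$ & $SU(4)$ & $Spin(7)$ & $(9,6)$\\
5 & $\mathbb{O}P^2$ & $Spin(9)$ & $Spin(9)$ & $Spin(7)$ & $Spin(8)$ & $(15,7)$\\
6 & $S^{25}$ & $\mathbf{F}_4$ & $Spin(9)$ & $Spin(8)$ & $Spin(9)$ & $(8,8)$\\
7 & $S^{19}$ & $SU(5)$ & $SU(3)\times Sp(1)$ & $Sp(1)^2$ & $Sp(2)$ & $(5,4)$\\
8 & $\mathbb{O}P^2$ & $Sp(3)$ & $Sp(2)\times Sp(1)$ & $Sp(1)^2$ & $Sp(2)$ & $(7,4)$\\
9 & $S^{13}$ & $Sp(3)$ & $Sp(2)\times Sp(1)$ & $Sp(1)^3$ & $Sp(1)\times Sp(2)$ & $(4,4)$
\end{tabular}
\caption{Model actions. Row 3 lists $N^-$, $H_\pm$, and $N^+$ in place of $K^-$, $H$, and $K^+$.}\label{table:models}
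\end{table}

The two actions on quotients of $\mathbf{E}_6$ appear in Kollross's classification \cite{Kollross}. We verify the properties of their diagrams that we need.

\begin{lemma}\label{lem:EIV}
The group $SU(6)\cdot SU(2)$ acts on $\mathbf{E}_6/\mathbf{F}_4$ with cohomogeneity one. For this action, $N^-=Sp(3)$, $N^+=Spin(6)$, and $\mf h_-=\mf h_+\cong\mf{sp}(2)$.
\end{lemma}

\begin{proof}
In standard position, $\mf g\cap\mf f_4=\mf{sp}(3)\oplus\mf{sp}(1)$. Under this algebra, $\mf e_6/\mf f_4$ splits into the $14$-dimensional tangent space of the orbit and the normal space $\HH^3\otimes_\HH\HH$. The slice representation is transitive on $S^{11}$, so the action has cohomogeneity one. Moreover $\ell_-=11$, $N^-=Sp(3)$, and $\mf h=\mf{sp}(2)\oplus\mf{sp}(1)$.

The rational homotopy of $\mathbf{E}_6/\mathbf{F}_4$ lies in degrees $9$ and $17$, so Proposition \ref{prop:connecting} gives $\ell_+=5$. Hence $N^+$ is $SU(3)$ or $Spin(6)$. In the first case $\mf k^+\cong\mf{su}(3)\oplus\mf{sp}(2)$. This algebra has no faithful complex representation of dimension less than $7$, so it does not embed in $\mf{su}(6)\oplus\mf{su}(2)$. Thus $N^+=Spin(6)$, and $\mf h_+$ is the ideal $\mf{sp}(2)$ of $\mf h$.
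\end{proof}

\begin{lemma}\label{lem:EIII}
The group $\mathbf{F}_4$ acts on $\mathbf{E}_6/(Spin(10)\cdot U(1))$ with cohomogeneity one. For this action, $K^-=Spin(9)$, $H=Spin(7)$, and $(\ell_-,\ell_+)=(15,1)$. The center of $K^+$ is a circle containing the non-trivial central element of $H$.
\end{lemma}

\begin{proof}
In standard position, the isotropy group at the base point is $Spin(9)$, and the tangent space is the sum of two copies of the spin representation. One copy is tangent to the orbit $\mathbb{O}P^2$ and the other is normal to it. So the action has cohomogeneity one, $\ell_-=15$, and $H=Spin(7)$. In particular, $K^+$ is connected.

The manifold has Euler characteristic $27$, and the principal orbit has odd dimension. Hence $\chi(\mathbf{F}_4/K^+)=27-3=24$. It follows that $K^+$ has rank $4$ and that its Weyl group has order $1152/24=48$, the same as that of $H$. If $\ell_+\geq2$, then Table \ref{table:spheres} would show that $K^+$ has a larger Weyl group than $H$. Thus $\ell_+=1$, and $K^+=H\cdot T$ for a central circle $T$.

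The centralizer of $T$ is connected and has semisimple rank at most $3$. No root system of rank $3$ has more roots than $B_3$, so this centralizer equals $K^+$. Consequently, the roots of $K^+$ are generated by part of a base of the root system of $\mathbf{F}_4$. Since $\mathbf{F}_4$ is centerless, a base is a basis of the character lattice, so the common kernel of the roots of $K^+$ is connected. The center of $K^+$ is therefore $T$, and it contains the center of $H$.
\end{proof}

\section{Singular orbits of codimension two}\label{sec:codim2}

We keep Convention \ref{conv} and prove the following part of Theorem \ref{thm:fiber}.

\begin{theorem}\label{thm:codim2}
If $\ell_+=1$, then the action is $\F$-equivalent to a linear action on $S^{\ell_-+2}$ or $S^4$, to the action of $SO(\ell_-+2)$ on $\C P^{\ell_-+1}$, or to the action in Lemma \ref{lem:EIII}.
\end{theorem}

Whenever $\ell_\pm=1$, let $Y_\pm$ span the orthogonal complement of $\mf h$ in $\mf k^\pm$. We scale it so that $c_\pm(t)=\exp(tY_\pm)$ lies in $H$ exactly when $t\in\Z$, and we set $h_\pm=c_\pm(1)$. Each element of $H$ acts on $Y_\pm$ by a sign, so $H^0$ commutes with $c_\pm$.

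The action of $SO(\ell+2)$ on $\C P^{\ell+1}$ has
\[
K^-=S(O(1)\times O(\ell+1)),\quad H=\{\pm I_2\}\times SO(\ell),\quad K^+=SO(2)\times SO(\ell).
\]
Here $h_+=\diag(-I_2,I_\ell)$, and this element acts as $-I_\ell$ on the tangent space of $K^-/H$.

\subsection{The case where $\ell_-=1$}

Define signs $\epsilon_\pm$ by $\Ad(h_\mp)Y_\pm=\epsilon_\pm Y_\pm$.

\begin{proposition}\label{prop:11}
If $\ell_-=\ell_+=1$, then the $\F$-equivalence class of the action depends only on $(\epsilon_-,\epsilon_+)$. It contains the action of $T^2$ on $S^3$, of $SO(3)$ on $\C P^2$, or of $SO(3)$ on $S^4$.
\end{proposition}

\begin{proof}
Consider the discrete group
\[
\Gamma=\langle\gamma_-,\gamma_+\mid\gamma_+\gamma_-\gamma_+^{-1}=\gamma_-^{\epsilon_-},\ \gamma_-\gamma_+\gamma_-^{-1}=\gamma_+^{\epsilon_+}\rangle.
\]
The assignment $\gamma_\pm\mapsto h_\pm$ defines a homomorphism $\varphi:\Gamma\to H$.

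Form $\R\rtimes\Gamma$, with $\gamma_-$ acting trivially and $\gamma_+$ acting by $\epsilon_-$. The element $(-1,\gamma_-)$ commutes with $\R$ and with $\gamma_-$, and conjugation by $\gamma_+$ raises it to the power $\epsilon_-$. So it generates a discrete normal subgroup, which meets $\Gamma$ trivially. The quotient $\widehat K^-$ contains $\Gamma$, and $\widehat K^-/\Gamma=\R/\Z$. The map $(t,\gamma)\mapsto c_-(t)\varphi(\gamma)$ descends to a homomorphism $\widehat K^-\to K^-$.

Defining $\widehat K^+$ in the same way, we obtain a comparison $(\widehat K^-,\Gamma,\widehat K^+)\to(K^-,H,K^+)$ whose domain depends only on the signs. This proves the first claim.

For $T^2$ on $S^3$, the signs are $(1,1)$. For $\C P^2$, we have $h_-=I$, and the signs are $(-1,1)$. For the action on $S^4$ by conjugation of traceless symmetric matrices, $K^-=S(O(2)\times O(1))$ and $K^+=S(O(1)\times O(2))$. There $h_-=\diag(-1,-1,1)$ and $h_+=\diag(1,-1,-1)$, so the signs are $(-1,-1)$.
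\end{proof}

\subsection{The case where $\ell_-\geq2$}

Write $\ell=\ell_-$, let $\rho:K^-\to O(\ell+1)$ be the slice representation, and put $\theta=\rho(h_+)\in O(\ell)$. If $\rho(K^-)^0=SO(\ell+1)$, let $\bar K=SO(\ell+1)$. Otherwise, let $\bar K$ be the unique transitive simple normal subgroup of $\rho(K^-)^0$. In either case, $\bar K$ is normal in $\rho(K^-)$. Let $\bar J=\bar K\cap O(\ell)$ be its isotropy group.

\begin{lemma}\label{lem:theta}
The element $\theta$ centralizes $\bar J$, and the action is $\F$-equivalent to the amalgam
\[
\A(\bar K,\theta)=(\bar K\rtimes\Z,\ \bar J\times\Z,\ \bar J\times\R),
\]
where $\Z$ acts on $\bar K$ through conjugation by $\theta$.
\end{lemma}

\begin{proof}
Let $K=\rho^{-1}(\bar K)^0$ and $J=K\cap H$. Since $K/J=S^\ell$ is simply connected, $J$ is connected. Hence it commutes with $c_+$, and $\theta$ centralizes $\bar J=\rho(J)$. Let $\Z$ act on $K$ through conjugation by $h_+$. The amalgam $(K\rtimes\Z,J\times\Z,J\times\R)$ has a comparison to $(K^-,H,K^+)$, given by $(k,t)\mapsto k\,c_+(t)$ on all three groups. It also has a comparison to $\A(\bar K,\theta)$, induced by $\rho$.
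\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim2}]
By Proposition \ref{prop:11}, we may assume $\ell\geq2$. Let $D$ be the centralizer of $\bar J$ in $O(\ell)$.

Suppose first that $\theta\in\epsilon D^0$ with $\epsilon=\pm1$. Write $\theta=\epsilon\exp(Y)$, where $Y\in\mf{so}(\ell)$ commutes with $\bar J$. Then $(k,t)\mapsto(k\exp(tY),t)$ is a homomorphism on both $\bar K\rtimes\Z$ and $\bar J\times\R$, and it defines a comparison
\[
\A(\bar K,\theta)\longrightarrow\A(SO(\ell+1),\epsilon I_\ell).
\]
By Lemma \ref{lem:theta}, the target is $\F$-equivalent to the action of $SO(\ell+1)\times SO(2)$ on $S^{\ell+2}$ if $\epsilon=1$, and to the action of $SO(\ell+2)$ on $\C P^{\ell+1}$ if $\epsilon=-1$.

By Schur's lemma, $D$ is a product of orthogonal, unitary, and symplectic groups, with one orthogonal factor for each isotypic component of real type in the isotropy representation. Outside the last row of Table \ref{table:spheres}, there is at most one such component, and its multiplicity is $1$ or $3$. The same is true for $\bar K=SO(4)$. In all these cases $D=D^0\cup(-D^0)$, and we are done.

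It remains to consider $\bar K=Spin(9)\subseteq SO(16)$. This group has no outer automorphisms, and it contains its centralizer $\{\pm I\}$ in $O(16)$. So it is its own normalizer, and $\theta\in\bar K$. Hence $\theta$ lies in the center $\{1,z\}$ of $\bar J=Spin(7)$. The case $\theta=1$ was treated above. For the action in Lemma \ref{lem:EIII}, the curve $c_+$ runs through the central circle of $K^+$ and first returns to $H$ at $z$. That action is therefore $\F$-equivalent to $\A(Spin(9),z)$, which settles the case $\theta=z$.
\end{proof}

\section{Singular orbits of codimension at least three}\label{sec:high}

In addition to Convention \ref{conv}, we now assume that both $\ell_\pm\geq2$, so that $N^\pm$, $H_\pm$, and $Z_\pm$ are defined. Together with Theorem \ref{thm:codim2} and Lemma \ref{lem:cube}, the next result proves Theorem \ref{thm:fiber}. The dimension bound there follows by inspecting the models.

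\begin{theorem}\label{thm:high}
If both $\ell_\pm\geq2$, then the action is $\F$-equivalent to one of the following:
\begin{itemize}
\item the action of $N^-\times N^+$ on the join $S^{\ell_-}*S^{\ell_+}$, or that of $N^-$ on the suspension of $S^{\ell_-}$,
\item the adjoint action of $SU(3)$, $Sp(2)$, or $\mathbf{G}_2$ on the unit sphere of its Lie algebra,
\item the action $A\cdot X=AXA^t$ of $SU(3)$ on itself,
\item an action in Table \ref{table:models}, or
\item the span of a space $W_g$ as in Theorem \ref{thm:fiber}(4).
\end{itemize}
\end{theorem}

Let $\pr_\pm:\mf k^\pm\to\mf n^\pm$ be the orthogonal projection. The orthogonal complement of an ideal is an ideal, so $\pr_\pm$ is a homomorphism, and $Y\in\mf k^\pm$ acts on $\mf n^\pm$ as $\pr_\pm(Y)$ does. If $Y$ commutes with $\mf h_\pm$, then $\pr_\pm(Y)\in\mf z_\pm$.

For a subalgebra $\mf a\cong\mf{su}(2)$ of $\mf g$, our inner product restricts to a negative multiple of the Killing form of $\mf a$. Denote this multiple by $-q(\mf a)$. Conjugate subalgebras have the same value of $q$.

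\begin{lemma}\label{lem:index}
Suppose $(N^-,H_-)=(Sp(2),Sp(1))$. If $\mf b\cong\mf{su}(2)$ is an ideal of $\mf h$ which commutes with $\mf h_-$ but not with $\mf n^-$, then $q(\mf h_-)<q(\mf b)$.
\end{lemma}

\begin{proof}
The map $\pr_-:\mf b\to\mf z_-$ is a non-zero homomorphism between copies of $\mf{su}(2)$. It is therefore an isomorphism, and it preserves Killing forms. It strictly decreases lengths, because $\mf b\cap\mf n^-=\mf b\cap\mf h_-=0$. Hence $q(\mf z_-)<q(\mf b)$. By fact (b), $q(\mf z_-)=q(\mf h_-)$.
\end{proof}

We break the proof of Theorem \ref{thm:high} into two cases.

\subsection{The case where $[\mf h_-,\mf h_+]\neq0$}

Here the ideals $\mf h_-$ and $\mf h_+$ share a simple ideal. By fact (a), both $H_\pm$ are simply connected, and each is simple or equal to $Spin(4)$.

\begin{proposition}\label{prop:equal}
If $\mf h_-=\mf h_+$, then the action is $\F$-equivalent to the action on the suspension or to one of Rows 1--6 of Table \ref{table:models}.
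\end{proposition}

\begin{proof}
We may identify both $H_\pm$ with one simply connected group $J$. The natural maps then form a comparison $(N^-,J,N^+)\to(K^-,H,K^+)$.

Assume $J\neq Spin(8)$. By fact (c), the isomorphism type of $(N^-,J,N^+)$ depends only on the two pairs $(N^\pm,H_\pm)$. If these pairs agree, it is the amalgam of the suspension. Recall that $Sp(1)=SU(2)$, $Spin(5)=Sp(2)$, and $Spin(6)=SU(4)$. The groups which occur more than once in the second column of Table \ref{table:spheres} are then $SU(2)$, $SU(3)$, $Sp(2)$, $SU(4)$, and $Spin(7)$. Each occurs exactly twice, and the five resulting amalgams are Rows 1--5. For Row 3 we use Lemma \ref{lem:EIV}.

If $J=Spin(8)$, then both $N^\pm=Spin(9)$. By fact (c), the amalgam is determined by a double coset of a subgroup of order two in $S_3$. There are two double cosets, and the trivial one gives the suspension. The other is Row 6, since in that action the isotropy representations of $K^-/H$ and $K^+/H$ are inequivalent.
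\end{proof}

\begin{proposition}\label{prop:unequal}
If $\mf h_-\neq\mf h_+$, then the action is $\F$-equivalent to one of Rows 7--9 of Table \ref{table:models}.
\end{proposition}

\begin{proof}
One of $\mf h_\pm$ is not simple. So we may assume $N^+=Spin(5)=Sp(2)$ and $\mf h_+=\mf a\oplus\mf b$, where $\mf a\cong\mf b\cong\mf{su}(2)$, $\mf a\subseteq\mf h_-$, and $\mf b\cap\mf h_-=0$. Either $\mf h_-=\mf a$, and $N^-$ is $SU(3)$ acting on $S^5$ or $Sp(2)$ acting on $S^7$, or else $\mf h_-=\mf a\oplus\mf b'$ and $N^-=Spin(5)$. In the first case, set $\mf b'=0$.

We claim that $\mf b$ commutes with $\mf n^-$. Since $\pr_-(\mf b)\subseteq\mf z_-$, this is clear when $\mf z_-$ is abelian. The only other possibility is $(N^-,H_-)=(Sp(2),Sp(1))$. If the claim failed there, Lemma \ref{lem:index} would give $q(\mf a)<q(\mf b)$. This is impossible, because $\mf a$ and $\mf b$ are conjugate in $N^+$. Similarly, $\mf b'$ commutes with $\mf n^+$, because $\mf z_+=0$.

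Let $A,B,B'$ be the simply connected groups with Lie algebras $\mf a,\mf b,\mf b'$. By the claim, multiplication defines a comparison
\[
(N^-\times B,\ A\times B\times B',\ N^+\times B')\longrightarrow(K^-,H,K^+).
\]
By fact (c), its domain depends only on $(N^-,H_-)$. The three possibilities are Rows 7, 8, and 9.
\end{proof}

\subsection{The case where $[\mf h_-,\mf h_+]=0$}

The group $H_+$ acts by conjugation on $\mf n^-$, and hence on $N^-$, fixing $H_-$ pointwise. This defines a homomorphism $\tau_-:H_+\to Z_-$. In the same way we obtain $\tau_+:H_-\to Z_+$. Multiplication gives a comparison
\[
\A(\tau_-,\tau_+):=(N^-\rtimes_{\tau_-}H_+,\ H_-\times H_+,\ N^+\rtimes_{\tau_+}H_-)\longrightarrow(K^-,H,K^+).
\]
If both $\tau_\pm$ are trivial, the domain is the amalgam of the action on the join.

\begin{proposition}\label{prop:circles}
If both $H_\pm$ are circles, then the action is $\F$-equivalent to a linear action on $S^3$, $S^5$, $S^7$, $S^9$, or $S^{13}$, or to the action of $SU(3)$ on itself.
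\end{proposition}

\begin{proof}
Here $N^\pm=SU(2)$. Let $T_\pm$ generate the kernel of $\exp:\mf h_\pm\to H_\pm$. By fact (b), the corresponding generator for $Z_\pm$ is $T_\pm/2$. As $\pr_\pm(T_\mp)$ lies in $\mf z_\pm=\mf h_\pm$, the degree of $\tau_\pm$ is
\[
a_\pm=\frac{2\langle T_-,T_+\rangle}{\langle T_\pm,T_\pm\rangle}\in\Z.
\]
These two integers determine $\A(\tau_-,\tau_+)$. Changing the sign of $T_+$ if necessary, we may assume that both are zero or both are positive. The Cauchy--Schwarz inequality gives $a_-a_+\leq4$. Up to order, the possibilities are
\[
(0,0),\quad(1,1),\quad(1,2),\quad(1,3),\quad(2,2),\quad(1,4).
\]

The first is realized by the join $S^2*S^2$. For the adjoint actions of $SU(3)$, $Sp(2)$, and $\mathbf{G}_2$, the $T_\pm$ are the simple coroots up to a common scale and signs. The $a_\pm$ are then the absolute values of the Cartan integers, which gives the next three pairs. The suspension of $S^2$ has $T_-=T_+$ and realizes $(2,2)$.

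Finally, consider $A\cdot X=AXA^t$ on $SU(3)$. Let $R(t)$ be the rotation through angle $t$. Along the normal geodesic $\diag(R(t),1)$, $0\leq t\leq\pi/2$, the isotropy groups are $SO(3)$, $SO(2)$, and $SU(2)$. The circle in the universal cover of $SO(3)$ covers $SO(2)$ twice, so one of $T_\pm$ is twice the other. This realizes $(1,4)$.
\end{proof}

\begin{proposition}\label{prop:onesided}
If $H_-$ and $H_+$ are not both circles, then one of $\tau_\pm$ is trivial.
\end{proposition}

\begin{proof}
Assume both are non-trivial. If $H_-$ were a circle, then $Z_-$ would be abelian, and the non-triviality of $\tau_-$ would force $H_+$ to be a circle as well. By symmetry, neither group is a circle. So both $H_\pm$ are non-trivial and semisimple, and both $Z_\pm$ are non-abelian.

By Table \ref{table:spheres}, each pair $(N^\pm,H_\pm)$ has the form $(Sp(m+1),Sp(m))$ with $m\geq1$. Since $H_\pm$ maps non-trivially to $Sp(1)$, we have $m=1$ on both sides. Applying Lemma \ref{lem:index} twice gives $q(\mf h_-)<q(\mf h_+)<q(\mf h_-)$, a contradiction.
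\end{proof}

For the rest of this section we may thus assume that $\tau_+$ is trivial, that $\tau_-$ is not, and that $H_-$ is not a circle. Set $b=\ell_+$. The group $Z_-$ has rank one, so Table \ref{table:spheres} leaves two possibilities:
\begin{itemize}
\item $H_+$ is a circle, $b=2$, and $N^-$ is $SU(m+1)$ or $Sp(m+1)$ with $m\geq1$;
\item $H_+$ is $Spin(4)$ or $SU(2)$, $b\in\{4,5,7\}$, and $N^-=Sp(m+1)$ with $m\geq0$.
\end{itemize}
Let $\K=\C$ or $\HH$ according as $N^-$ is written as $SU(m+1)$ or as $Sp(m+1)$, and let $U_r$ be the unitary group of $\K^r$.

By fact (b), $\tau_-(h)$ is conjugation by $\diag(I,\tau(h))$ for a homomorphism $\tau:H_+\to U_1$. When $N^-=SU(2)$ and $Z_-=SO(3)$, this needs a word. If $H_+$ is a circle, we first conjugate $\tau_-$ into the standard maximal torus. If $H_+$ is simply connected, we lift $\tau_-$ to $Sp(1)$.

Define an amalgam
\[
\mathcal B_\tau=(U_{m+1}\times H_+,\ U_m\times H_+,\ U_m\times N^+),
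\]
where $(A,h)\in U_m\times H_+$ is embedded in the first group as $(\diag(A,\tau(h)),h)$. The map $(s,h)\mapsto(s\diag(I,\tau(h)),h)$, together with the inclusions on the other two groups, is a comparison $\A(\tau_-,1)\to\mathcal B_\tau$.

We now replace $\mathcal B_\tau$ by a span of compact spaces. Let $V=U_{m+2}/U_m$ be the space of isometric linear embeddings $\K^2\to\K^{m+2}$. For a line subbundle $\lambda$ of the trivial bundle $S^b\times\K^2$, let $X_\lambda$ be the space of pairs $(s,f)$, where $s\in S^b$ and $f:\lambda_s^\perp\to\K^{m+2}$ is an isometric linear embedding. We obtain a span
\[
\mathcal S_\lambda:\qquad X_\lambda\longleftarrow V\times S^b\longrightarrow V,
\]
whose left map is $(\phi,s)\mapsto(s,\phi|_{\lambda_s^\perp})$ and whose right map is the projection.

\begin{proposition}\label{prop:twist}
If $\lambda$ is isomorphic to the line bundle $N^+\times_\tau\K$ over $N^+/H_+=S^b$, then $\mathcal B_\tau$ is $\F$-equivalent to $\mathcal S_\lambda$.
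\end{proposition}

\begin{proof}
Let $\Lambda$ be the line bundle over $BH_+$ associated to $\tau$, and let $\iota:S^b\to BH_+$ be the inclusion of the fiber of $BH_+\to BN^+$. Then $\iota^*\Lambda\cong\lambda$. Let $E$ be the universal bundle over $BU_{m+1}$.

The group $U_{m+1}\times H_+$ acts transitively on the isometric embeddings $e:\K\to\K^{m+1}$ by $(A,h)\cdot e=A\,e\,\tau(h)^{-1}$. The isotropy group of the last coordinate embedding is our copy of $U_m\times H_+$. Hence $BU_m\times BH_+\to BU_{m+1}\times BH_+$ is the sphere bundle of isometric embeddings $\Lambda\to E$. In this description, the projection to $BU_m$ classifies the orthogonal complement of the embedded line.

Let $\kappa:V\to BU_m$ classify the bundle with fibers $(\operatorname{im}\phi)^\perp$, and let $\kappa':X_\lambda\to BU_{m+1}$ classify the bundle with fibers $(\operatorname{im}f)^\perp$. Map $\mathcal S_\lambda$ to the span of $\mathcal B_\tau$ by
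\[
(s,f)\mapsto(\kappa'(s,f),\iota(s)),\qquad(\phi,s)\mapsto(\kappa(\phi),\iota(s)),\qquad\phi\mapsto(\kappa(\phi),*).
\]
The right square is a homotopy pullback by the definition of $\iota$.

For the left square, an extension $\phi$ of $f$ is the same thing as an isometric embedding $\lambda_s\to(\operatorname{im}f)^\perp$. So $V\times S^b\to X_\lambda$ is the pullback of the sphere bundle above. The complement of the embedded line in $(\operatorname{im}f)^\perp$ is $(\operatorname{im}\phi)^\perp$, so the induced map of total spaces is homotopic to $\kappa\times\iota$. Thus the map of spans is cartesian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
By Propositions \ref{prop:equal}--\ref{prop:onesided}, only the amalgams $\mathcal B_\tau$ remain.

If $(\K,b)=(\HH,2)$, then $N^+\times_\tau\K$ is trivial, because $\pi_1(Sp(1))=0$. Applying Proposition \ref{prop:twist} both to $\tau$ and to the trivial homomorphism shows that $\mathcal B_\tau$ is $\F$-equivalent to the action on the join.

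Otherwise, $(\K,b)$ is as in Theorem \ref{thm:fiber}(4). By Proposition \ref{prop:cylinder} below, $N^+\times_\tau\K$ is isomorphic to a subbundle $\lambda$ of $S^b\times\K^2$ for which the double mapping cylinder of $\mathcal S_\lambda$ is some $W_g$. Proposition \ref{prop:twist} finishes the proof.
\end{proof}

\begin{remark}
Homomorphisms $\tau$ of every degree $k\geq1$ do occur. Take $\K=\C$, $N^+=SU(2)$, $\tau(z)=z^k$, and $G=U(m+k+1)\times SU(2)$. Then $\mathcal B_\tau$ embeds in $G$ by
\begin{align*}
U(m+1)\times S^1\ni(A,z)&\mapsto\bigl(\diag(A,z^{k-2},z^{k-4},\dots,z^{-k}),\ \diag(z,\bar z)\bigr),\\
U(m)\times SU(2)\ni(A,B)&\mapsto\bigl(\diag(A,\operatorname{Sym}^kB),\ B\bigr).
\end{align*}
\end{remark}

\section{Homotopy exponents}\label{sec:exp}

In this section we prove Theorem \ref{thm:main}. For $a\geq2$, call a connected space $X$ \emph{$(a,e)$-bounded} if $p^e$ annihilates $\pi_k(X)\otimes\Z_{(p)}$ for every prime $p$ and every $k\geq a$. All constants implied by the notation $O(\cdot)$ are universal.

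Suppose two of the spaces in a fibration of connected spaces are $(a,e)$-bounded and $(a,e')$-bounded. By the long exact sequence, the third is $(a+1,e+e')$-bounded. If the third is the total space, then $a+1$ may be replaced by $a$.

By James \cite{James} and Toda \cite{Toda}, $p^{2s}$ annihilates the $p$-primary part of $\pi_k(S^{2s+1})$ for $k>2s+1$, and these groups are finite \cite{Serre}. There are also $p$-local fibrations $S^{2s-1}\to\Omega S^{2s}\to\Omega S^{4s-1}$. It follows that $S^r$ is $(2r,3r)$-bounded.

The next lemma is essentially Long's theorem \cite{Long}. We include a proof in order to have a bound which is uniform in $p$.

\begin{lemma}\label{lem:long}
Every compact simply connected Lie group $G$ is $(a,e)$-bounded for some $a$ and $e$.
\end{lemma}

\begin{proof}
Choose maps $\alpha_i:S^{n_i}\to G$ representing a basis of $\pi_*(G)\otimes\Q$. The $n_i$ are odd. Let $x_i\in H^{n_i}(G;\Q)$ be the dual primitive generators. Let $P=\prod S^{n_i}$, with fundamental classes $\sigma_i$, and let $\alpha:P\to G$ be the pointwise product of the $\alpha_i$. Then $\alpha^*x_i=\sigma_i$.

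On a finite complex, some non-zero multiple of any rational class of odd degree is induced by a map to a sphere \cite{Serre}. So there are an integer $r\geq1$ and a map $\beta:G\to P$ with $\beta^*\sigma_i=rx_i$ for all $i$. Define $f:G\to G$ by $f(y)=\alpha(\beta(y))\,y^{-r}$. As the $x_i$ are primitive, $f$ and all its pointwise powers annihilate every $x_i$.

The rationalization $G_\Q$ is $\prod K(\Q,n_i)$, and the map $[G,G]\to[G,G_\Q]$ is finite-to-one \cite[Chapter II, Section 5]{HMR}. Hence $f$ has finite order $t$ in the group $[G,G]$. On homotopy groups this says that $t\alpha_*\beta_*$ is multiplication by $tr$. Thus $tr\,\pi_k(G)\subseteq\alpha_*\pi_k(P)$ for all $k$, and the lemma follows from the case of spheres.
\end{proof}

\begin{proposition}\label{prop:homog}
A connected homogeneous space of a compact Lie group, of dimension at most $n$, is $(O(n),O(n^2))$-bounded.
\end{proposition}

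\begin{proof}
Write the space as $G/H$, with $G$ connected and acting effectively. A maximal torus of $G$ then acts effectively, so $G$ and $H$ have rank at most $n$. In degrees at least two, the homotopy groups of a compact Lie group are the direct sums of those of its simple factors.

Up to covering, a classical group of rank at most $n$ is built from $O(n)$ fibrations over spheres of dimension $O(n)$. It is therefore $(O(n),O(n^2))$-bounded. Lemma \ref{lem:long} handles the five exceptional groups. Now use the fibration $H^0\to G\to G/H^0$ and the covering $G/H^0\to G/H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $G$ is connected. By Theorem \ref{thm:fiber}, there is a homotopy fibration $\F\to L\to M'$, where $M'$ is one of the listed models. Since $\ell_\pm<n$, the model has dimension $O(n)$.

In every case $L$ is homogeneous: it is either a principal orbit or $V\times S^b$. In Cases (1)--(3), $M'$ is homogeneous too. In Case (4), $M'$ is $(O(n),O(n))$-bounded by Corollary \ref{cor:W} below. By Proposition \ref{prop:homog}, it follows that $\F$ is $(O(n),O(n^2))$-bounded.

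Applying Proposition \ref{prop:homog} to $G/H$ and using the fibration $\F\to G/H\to M$, we conclude that $M$ is $(O(n),O(n^2))$-bounded. This is the uniform statement. The finitely many remaining homotopy groups of $M$ are finitely generated, so $M$ has an exponent at every prime. Since $M$ is also rationally elliptic, it satisfies all three conditions in Moore's conjecture.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quot}]
Both $P$ and $U$ are $(a,e)$-bounded for suitable $a$ and $e$, so $P/U$ is $(a+1,2e)$-bounded. As $P/U$ is closed and simply connected, its homotopy groups are finitely generated.
\end{proof}

\appendix
\section{Topology of the spaces $W_g$}\label{sec:app}

In this appendix, we identify $W_g$ with a double mapping cylinder and determine its $p$-local structure. We assume throughout that $b\geq d$. The construction pulls back, along the cone on a map of spheres, one of the quadratic maps used by Radeschi \cite{Radeschi} to define Clifford foliations.

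For $(x,z)\in\R\times\K$, the Hermitian matrix
\[
A(x,z)=\begin{pmatrix}x&z\\ \bar z&-x\end{pmatrix}
\]
has eigenvalues $\pm(x^2+|z|^2)^{1/2}$. For $s=(x,w)\in S^b\subseteq\R\times\R^b$, let $(\lambda_g)_s\subseteq\K^2$ be the $(-1)$-eigenline of $A(x,g(w))$.

\begin{proposition}\label{prop:cylinder}
Every $\K$-line bundle over $S^b$ is isomorphic to some $\lambda_g$. The space $W_g$ is homeomorphic to the double mapping cylinder of $\mathcal S_{\lambda_g}$.
\end{proposition}

\begin{proof}
Write $z=g(w)$. The eigenline is spanned by $(-z,1+x)$ when $x>-1$, and by $(1-x,-\bar z)$ when $x<1$. On the equator, the second vector is the first multiplied on the right by $-\bar z$. So $\lambda_g$ has clutching function $-\bar g|_{S^{b-1}}$, and every clutching function arises in this way.

For $s=(x,w)\in S^b$ and $r\in[0,1]$, let $P(r,s)$ be the non-negative square root of $\frac12(I+rA(x,g(w)))$. It acts by $\sqrt{(1-r)/2}$ on $(\lambda_g)_s$ and by $\sqrt{(1+r)/2}$ on its orthogonal complement. We regard a pair $(u,v)$ as a linear map $Q:\K^2\to\K^{m+2}$. When $|u|^2+|v|^2=1$, we have
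\[
2Q^*Q-I=A(|u|^2-|v|^2,\,2u^*v).
\]
Consequently, there is a continuous map
\[
V\times S^b\times[0,1]\longrightarrow W_g,\qquad(\phi,s,r)\longmapsto(\phi P(r,s),\,rw).
\]

This map is onto. Indeed, given $(u,v,w')\in W_g$, write $(|u|^2-|v|^2,w')=rs$ with $r\geq0$ and $s\in S^b$. The eigenvalues of $Q^*Q$ are $(1\pm r)/2$, so $r\leq1$ and $Q^*Q=P(r,s)^2$. The polar decomposition then gives $Q=\phi P(r,s)$ for some $\phi\in V$.

The image point always determines $rs$. For $0<r<1$, it also determines $\phi$. For $r=0$, it records exactly $\phi$, and for $r=1$, it records exactly $s$ and the restriction of $\phi$ to $(\lambda_g)_s^\perp$. These are the identifications defining the double mapping cylinder. We obtain a continuous bijection of compact Hausdorff spaces, hence a homeomorphism.
\end{proof}

The same space has a second, simpler decomposition. Set $i=d(m+2)-1$ and $j=d(m+1)+b$, so that $j>i\geq3$.

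\begin{proposition}\label{prop:halves}
The space $W_g$ is a union of two copies of $S^i\times D^j$ along their boundaries.
\end{proposition}

\begin{proof}
Let $W_1$ and $W_2$ be the subsets where $|u|\geq|v|$ and $|v|\geq|u|$, respectively. On $W_1$, put $e=u/|u|\in S^i$, and let $v'$ be the component of $v$ orthogonal to $e\K$. Since $e^*v=g(w)/(2|u|)$, the vector
\[
(\xi,\eta)=\left(\frac{v'}{|u|},\ \frac{w}{2|u|^2}\right)\in(e\K)^\perp\oplus\R^b
\]
has length $|v|/|u|$. Conversely, $(e,\xi,\eta)$ determines the point through the formulas
\[
|u|^2=(1+|\xi|^2+|\eta|^2)^{-1},\qquad v=|u|\,(\xi+e\,g(\eta)),\qquad w=2|u|^2\eta.
\]
Thus $W_1$ is the unit disk bundle of the rank $j$ bundle $(e\K)^\perp\oplus\R^b$ over $S^i$, and its boundary is $W_1\cap W_2$. This bundle is trivial, because $b\geq d$ and $(e\K)^\perp\oplus\R^d\cong(e\K)^\perp\oplus e\K$ is trivial. The same argument applies to $W_2$.
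\end{proof}

\begin{proposition}\label{prop:local}
Let $W=W_1\cup W_2$ be a union of two copies of $S^i\times D^j$ along their boundaries, where $j>i\geq2$, and let $p$ be a prime. Then either $W$ is $p$-locally equivalent to $S^{i+j}$, or there is a map $W\to S^j$ whose homotopy fiber is $p$-locally equivalent to $S^i$.
\end{proposition}

\begin{proof}
All homology is taken with coefficients in $\Z_{(p)}$. The space $W$ is simply connected, and $H_k(W,W_2)\cong H_{k-j}(S^i)$. Hence $H_i(W)$ is generated by the core sphere of $W_2$. By symmetry, it is also generated by the core sphere of $W_1$.

Suppose $H_i(W)=0$. Then $j=i+1$, and the map $H_{i+1}(W,W_2)\to H_i(W_2)$ is a surjection $\Z_{(p)}\to\Z_{(p)}$, hence an isomorphism. So $W$ has the homology of $S^{i+j}$, and it is $p$-locally equivalent to this sphere.

Now suppose $H_i(W)\neq0$. Define $\pi:W\to D^j/\partial D^j=S^j$ to be the projection on $W_1$ and constant on $W_2$. Let $\Phi$ be its homotopy fiber over the base point, which is simply connected. The inclusion of $W_2$ lifts to a map $\alpha:W_2\to\Phi$. Fix $x_0\in\partial D^j$, and let $\beta:S^i\to\Phi$ be the restriction of $\alpha$ to $S^i\times\{x_0\}\subseteq\partial W_1$.

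Replace $\pi$ by a fibration, and trivialize its pullback to $D^j$ by an equivalence which is the identity over $x_0$. The map from $W_1$ to this pullback is then fiberwise homotopic to $\beta\times\mathrm{id}$. We obtain a map from the exact sequence of $(W,W_2)$ to the Wang sequence:
\[
\begin{array}{ccccccccc}
H_{k+1}(W)&\to&H_{k+1-j}(S^i)&\to&H_k(W_2)&\to&H_k(W)&\to&H_{k-j}(S^i)\\
\|&&\downarrow{\scriptstyle\beta_*}&&\downarrow{\scriptstyle\alpha_*}&&\|&&\downarrow{\scriptstyle\beta_*}\\
H_{k+1}(W)&\to&H_{k+1-j}(\Phi)&\to&H_k(\Phi)&\to&H_k(W)&\to&H_{k-j}(\Phi).
\end{array}
\]
By the five lemma, $\alpha_*$ is an isomorphism in degree $k$ whenever $\beta_*$ is an isomorphism in degrees $k+1-j$ and $k-j$. In particular, $\alpha_*$ is an isomorphism in degrees $k\leq i$.

So $H_i(\Phi)\cong\Z_{(p)}$. The image of $\beta_*[S^i]$ in $H_i(W)$ is the class of the core of $W_1$, which generates this non-zero group. Hence $\beta_*[S^i]$ is not divisible by $p$, and $\beta_*$ is an isomorphism in degrees at most $i$.

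We finish by induction. Suppose $k>i$ and $\alpha_*$ is an isomorphism in degrees below $k$. In those degrees $\Phi$ has the homology of $S^i$, so $\beta_*$ is an isomorphism there too. Since $k+1-j<k$, it follows that $\alpha_*$ is an isomorphism in degree $k$. Thus $\alpha:S^i\simeq W_2\to\Phi$ is a $p$-local equivalence.
\end{proof}

Combining Propositions \ref{prop:halves} and \ref{prop:local} with the bound for spheres in Section \ref{sec:exp} gives the estimate used in the proof of Theorem \ref{thm:main}.

\begin{corollary}\label{cor:W}
If $n'=\dim W_g=i+j$, then $W_g$ is $(2n',3n')$-bounded.
\end{corollary}

\end{document}
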